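\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qb}{{\bar q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\br}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Double--helix Wilson loops: the general rigid solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quark and an anti-quark carried around $S^3$ by a rigid rotation trace a double helix in space-time. Irrgang and Kruczenski found the dual string with two angular momenta for a two-parameter family of relative positions. We solve the problem for all five relative positions, including the angle on $S^5$. For angular velocities $|\omega_i|<1$ we prove that a rigid string always exists, is unique, depends analytically on the boundary data, and minimizes $E-\omega_1S_1-\omega_2S_2$ among all strings with the same ends. The proof applies in $AdS$ of any dimension and rests on the negative curvature of the space in which rigid strings are geodesics. In $AdS_5$ we express the energy and both angular momenta as Abelian integrals of genus two. For the previously known family they become elliptic, and one angular momentum is algebraic. We also obtain the energy when both angular momenta are large, and an elementary two-spin solution with one light-like end.
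\end{abstract}

\maketitle

\section{Introduction}

At large 't~Hooft coupling $\lambda$, an external quark and anti-quark in planar $\mathcal N=4$ SYM are described by a classical string of tension $T=\sqrt\lambda/2\pi$ that ends on their world-lines \cite{WL}. On $R\times S^3$ the energy of a static pair is the generalized cusp anomalous dimension \cite{DFo}. A pair rotating at the speed of light instead describes operators of large spin \cite{GKP,spikes,AM}. The double-helix Wilson loops, for which the pair rotates rigidly with angular velocities $\omega_1,\omega_2$, interpolate between these two situations.

Such loops were studied by Irrgang and Kruczenski \cite{IK}, who used the Neumann--Rosochatius system \cite{NR} and extended an ansatz of Drukker and Fiol \cite{DFi}. At fixed $\omega_{1,2}$ a double helix has five parameters: two latitudes, two azimuthal separations and an angle on $S^5$. For distinct frequencies the two-spin solutions of \cite{IK} require a certain quintic to have a double root, and they cover a two-parameter subfamily. Their charges were left as integrals along the string, to be done numerically. Other known cases are motion on a great circle \cite{IK2}, Mikhailov's solutions \cite{Mik,CP}, in which one trajectory determines the other, and special Euclidean double spirals \cite{Mik2}. It is also known that strings invariant under a Killing vector are geodesics of a reduced metric \cite{Frolov,KKI}, and that in $AdS_5\times S^5$ this geodesic flow is integrable \cite{MHKI}. Integrability, however, does not tell us whether a given loop bounds a string, or how many. For other loops the solutions come in several branches and can cease to exist \cite{GO}. To our knowledge this question has not been settled for the double helix.

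Here we settle it for all $|\omega_i|<1$. We show that the reduced metric has negative curvature. From this we deduce that any two distinct points of $S^3$, together with any great-circle arc on $S^5$, determine exactly one rigid string. Its charges are analytic in the data, and for the shortest arc it is the classical ground state in the rotating frame. All of this holds in $AdS_{d+1}$, with any number of angular momenta. The range of frequencies cannot be extended beyond $|\omega_i|=1$, because the energy in the rotating frame is then unbounded below. For $AdS_5$ we compute the charges in closed form, eq.~(\ref{charges}), which in particular evaluates the integrals left open in \cite{IK}. We then find their behavior when both angular momenta are large, eq.~(\ref{twist}).

We begin with the straight string, which serves as a reference throughout. Section~\ref{sec:gen} treats the general boundary problem and section~\ref{sec:NR} the explicit solution. Light-like motion is discussed separately in section~\ref{sec:light}, before the conclusions. The estimates needed there are in the appendix.

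\section{The straight string}\label{sec:straight}

Let $x=rn\in\mathbb R^d$ with $|n|=1$ and $d\ge2$, and let $\vartheta\in\mathbb R$ be the length along a great circle of $S^5$. The space-time metric is $-(1+r^2)dt^2+G$, where
\be
G=\frac{dr^2}{1+r^2}+r^2dn^2+d\vartheta^2 .
\ee
The rotation is generated by an antisymmetric matrix $\Omega$ with frequencies $\omega_i$, and we assume $\bar\omega=\max|\omega_i|<1$. The two particles, labeled $\alpha=q,\qb$, follow $e^{t\Omega}n_\alpha$ with $n_q\ne n_\qb$. They sit at $\vartheta=0$ and $\vartheta=\Theta\ge0$. We write
\be
k=\Omega x,\qquad v(n)=|\Omega n|,\qquad w(n)=1-v^2,\qquad N^2=1+wr^2 .
\ee
Thus $v$ is the speed on the boundary and $-N^2$ is the squared norm of the Killing vector $\partial_t+k\cdot\partial_x$.

A rigid string has the form $x=e^{t\Omega}x(\sigma)$, $\vartheta=\vartheta(\sigma)$. Its Nambu--Goto Lagrangian is $-T$ times the length of its profile in the metric
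\be
h=N^2G+(k\cdot dx)^2 \label{h}
\ee
on $\mathbb R^d\times\mathbb R$. The rigid solutions are therefore the geodesics of $h$ \cite{Frolov,KKI}. Keeping only a great circle loses nothing, since a geodesic of a warped product projects to a geodesic of the fiber.

With $z=1/r$, the length of a radial segment starting at the center is
\begin{align}
\Phi(r,n)&=\int_0^r\sqrt{\frac{1+w\rho^2}{1+\rho^2}}\,d\rho
=\frac{\sqrt w}{z}+m(w)-\int_0^z\left[\sqrt{\frac{w+\xi^2}{1+\xi^2}}-\sqrt w\right]\frac{d\xi}{\xi^2},\label{Phi}\\
m(w)&=\mathbf K(v)-\mathbf E(v),\qquad \frac{dm}{dw}=-\frac{\mathbf E(v)}{2w}.\label{m}
\end{align}
Here $\mathbf K,\mathbf E$ are the complete elliptic integrals of modulus $v$. The value of $m$ follows by setting $\rho=\tan\chi$ and integrating by parts. Notice that $z\Phi$ is analytic at $z=0$.

A diameter lying in a plane of rotation with frequency $\omega$ is a solution. Dropping the term $\sqrt w/z$ gives $E-\omega S=2T[\mathbf K(\omega)-\mathbf E(\omega)]$, as in \cite{IK}. In other directions the radial segment is in general not a solution, but it will still capture the behavior near the boundary.

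\section{General rigid strings ending on the boundary}\label{sec:gen}

By a string ending on the double helix we mean a geodesic of $h$ along which $r\to\infty$ at both ends, with $(n,\vartheta)\to(n_q,0)$ and $(n_\qb,\Theta)$. Its arc length is denoted by $s$. Since
\be
(1-\bar\omega^2)(1+r^2)\,G\le h\le(1+r^2)\,G ,\label{comp}
\ee
and $(1+r^2)G\ge dx^2+d\vartheta^2$, the metric $h$ is complete.

\subsection{Curvature of the reduced metric}

Write $h=N^2g+N^2d\vartheta^2$, where $g$ is the metric on the quotient of $AdS$ by the Killing vector. In embedding coordinates $Y\in\mathbb R^{d,2}$, $Y^2=-1$, the Killing vector is $AY$ with $A\in so(d,2)$. Tangent vectors of the quotient are represented by vectors $e$ orthogonal to $Y$ and $AY$. For such a vector
\be
Ae=N\,Be+(\va\cdot e)\,AY,\qquad \va=\nabla_g\ln N ,
\ee
which defines an antisymmetric map $B$ on these vectors. The coefficient of $AY$ follows by differentiating $N^2=-(AY)^2$.

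Take $|e|=1$. The $AdS$ geodesic $Y\cosh u+e\sinh u$ stays orthogonal to the Killing vector, so it projects to a geodesic of $g$. Along it,
\be
\frac{N(u)^2}{N(0)^2}=(\cosh u+\va\cdot e\,\sinh u)^2-|Be|^2\sinh^2u .\label{Nu}
\ee
We use this formula twice. At small $u$ it gives
\be
\Hess_gN(e,e)=N\,(1-|Be|^2).\label{hess}
\ee
Globally, we know that $N^2\ge(1-\bar\omega^2)(1+r^2)$. Moreover $r$ grows like $e^{|u|}$, because $Y\pm e$ are non-zero null vectors. Positivity of (\ref{Nu}) for all $u$ requires $|\va\cdot e|\le1$, and its growth at $u\to\pm\infty$ requires $|1\pm\va\cdot e|>|Be|$. Hence
\be
|\va\cdot e|+|Be|<1 .\label{key}
\ee

Let $e_1,e_2$ be orthonormal. O'Neill's formula for a submersion with time-like fibers \cite{ON} gives the sectional curvature $\sec_g=-1-3(e_2\cdot Be_1)^2$. For $\bar h=N^2g$, the usual formulas for a conformal change and eq.~(\ref{hess}) give
\begin{align}
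N^2\sec_{\bar h}&=\sec_g-\sum_{i=1,2}\left[\Hess_g\ln N(e_i,e_i)-(\va\cdot e_i)^2\right]-|\va|^2\nonumber\\
&=-3-3(e_2\cdot Be_1)^2+\sum_{i=1,2}\left[|Be_i|^2+2(\va\cdot e_i)^2\right]-|\va|^2\ <\ -1,\\
\Hess_{\bar h}N(e,e)&=N\left[1-|Be|^2-2(\va\cdot e)^2+|\va|^2\right]\ >\ 0 .
\end{align}
Both inequalities follow from (\ref{key}) and $\sum_i(\va\cdot e_i)^2\le|\va|^2$.

It remains to include $\vartheta$. Every tangent plane has an $h$-orthonormal basis of the form $\{\cos\chi\,e_1+\sin\chi\,\partial_\vartheta/N,\ e_2\}$, with $e_{1,2}$ now orthonormal for $\bar h$. The warped product formulas \cite{BO} read
\be
\sec_h=\cos^2\!\chi\,\sec_{\bar h}-\sin^2\!\chi\,\frac{\Hess_{\bar h}N(e_2,e_2)}{N},\qquad
\Hess_hN=\Hess_{\bar h}N+N|\va|^2d\vartheta^2 .
\ee
We conclude that \emph{$h$ is a complete metric of strictly negative curvature on $\mathbb R^{d+1}$}. In particular, any two points are joined by a unique geodesic, which minimizes the length. Furthermore, $\va$ vanishes only at $x=0$. Therefore $N$ is strictly convex along every geodesic except the line $x=0$.

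\subsection{Behavior near the boundary}

Let $p_r$, $p$ and $j$ be the momenta conjugate to $r$, $n$ and $\vartheta$. The last one is conserved. Inverting (\ref{h}), the condition of unit speed becomes
\be
(1+r^2)p_r^2+Q+j^2=N^2,\qquad Q=|zp|^2-\frac{(zp\cdot\Omega n)^2}{1+z^2}.\label{shell}
\ee
Consider one end, oriented outwards. By convexity, $N\ge cs$ at large $s$ for some $c>0$.

For any rotation generator $L$, the derivative of $p\cdot Ln$ along the geodesic is one half of the Lie derivative $\mathcal L_Lh$, evaluated on the unit tangent. In $h=(1+r^2-k^2)G+(k\cdot dx)^2$ only $k$ breaks the rotational symmetry. Hence $\mathcal L_Lh$ is bounded by a multiple of $r^2G$, and by (\ref{comp}) also by a multiple of $h$. It follows that $|p|=O(s)$, and
\be
\left|\frac{dn}{ds}\right|\le\frac{|p|}{r^2N^2}=O(s^{-3}),\qquad \frac{d\vartheta}{ds}=\frac j{N^2}=O(s^{-2}).\label{tail}
\ee
At fixed $\Omega$, the constants depend only on the lower bound for $N$ and on a bound for the initial value of $r$.

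Since $zp$ is bounded, eq.~(\ref{shell}) shows that eventually $p_r>0$, so we can use $z$ as the parameter. We now remove the divergence by a canonical transformation, in the spirit of \cite{Pap}, setting $p=\hat p+\nabla_n\Phi$. The one-form $ds=p_rdr+p\cdot dn+jd\vartheta$ becomes
\begin{gather}
ds=d\Phi+\hat p\cdot dn+j\,d\vartheta+\cK\,dz,\label{form}\\
\cK=\frac{j^2+Q}{\sqrt{1+z^2}\left[\sqrt{w+z^2}+\sqrt{w+z^2-z^2(j^2+Q)}\right]}.\label{K}
\end{gather}
In local coordinates on the sphere the geodesic equations are then
\be
\frac{dn}{dz}=-\frac{\partial\cK}{\partial\hat p},\qquad
\frac{d\hat p}{dz}=\frac{\partial\cK}{\partial n},\qquad
\frac{d\vartheta}{dz}=-\frac{\partial\cK}{\partial j}.\label{flow}
\ee
The function $\cK$ depends on $\hat p$ only through $zp=z\hat p+\nabla_n(z\Phi)$, so it is analytic at $z=0$. Since $zp$ is bounded, so is $\partial\cK/\partial n$, and $\hat p$ has a limit $\hat p_\alpha$.

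Every end is thus a solution of the regular analytic system (\ref{flow}) up to and including $z=0$. Because $\partial\cK/\partial\hat p$ contains a factor $z$, we obtain
\be
n=n_\alpha+O(z^2),\qquad\vartheta=\vartheta_\alpha+O(z),\qquad s=\frac{\sqrt{w_\alpha}}z+\text{const}+O(z),\label{asym}
\ee
where $w_\alpha=w(n_\alpha)$. The remainders are analytic in $z$, in the initial data and in $\Omega$.

\subsection{Existence and uniqueness}

Suppose that two strings have the same ends. The angular components of $h$ are $O(z^{-4})$ and $h_{\vartheta\vartheta}=O(z^{-2})$. By (\ref{asym}), the two geodesics then stay at bounded distance for all $s\in\mathbb R$. In a complete, simply connected space of non-positive curvature, two such geodesics coincide or bound a flat strip \cite{BH}. The curvature is strictly negative, so they coincide.

To construct the string, let $\Gamma_R$ be the geodesic segment from $(Rn_q,0)$ to $(Rn_\qb,\Theta)$. Compare it with the path that goes radially to $x=0$, moves there along $\vartheta$, and goes radially out. This gives
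\be
\text{length}(\Gamma_R)\le\sum_\alpha\Phi(R,n_\alpha)+\Theta .\label{upper}
\ee
We first show that $\Gamma_R$ does not escape to the boundary as $R\to\infty$.

Let $\delta>0$ be the angle between $n_q$ and $n_\qb$, and put $\Psi=\Phi+C/r$. Consider the covectors $\pm d\Psi+(3r/\delta)\,e$, with $e$ a unit covector on the sphere. For $r\ge1$ they have $Q\le Q_0$, with $Q_0$ independent of $C$, and
\be
(1+r^2)p_r^2=\Big(N-\frac{C\sqrt{1+r^2}}{r^2}\Big)^2\le N^2-2C\sqrt{1-\bar\omega^2}+\frac{2C^2}{r^2}.
\ee
Choose $2C\sqrt{1-\bar\omega^2}=Q_0+1$. For $r\ge r_*=\max(1,\sqrt2\,C)$ these covectors have norm at most one, which means that
\be
ds\ge|d\Psi|+\frac{3r}\delta\,|dn| .
\ee
Suppose that the smallest radius $r_0$ on $\Gamma_R$ exceeds $r_*$. Integrating, and using $\Phi\le r$, we find that the length is at least $\sum_\alpha\Phi(R,n_\alpha)-2(r_0+C/r_*)+3r_0$. Together with (\ref{upper}) this gives $r_0\le\Theta+2C/r_*$. In either case $r_0$ is bounded independently of $R$.

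Put $s=0$ at the minimum of $N$ on $\Gamma_R$. These points lie in a compact set, since $\vartheta$ is monotonic. A subsequence of the $\Gamma_R$ therefore converges to a complete geodesic with $0\le\vartheta\le\Theta$. This cannot be the line $x=0$, so by strict convexity $dN/ds$ is positive at $s=1$ and negative at $s=-1$. Consequently $N\ge c(|s|-1)$ uniformly along the subsequence, and the bounds (\ref{tail}) are uniform too. Integrating them up to the ends of $\Gamma_R$ gives $|n-n_\alpha|\le c'/s^2$ and $|\vartheta-\vartheta_\alpha|\le c'/|s|$ at large $|s|$. These bounds pass to the limit, which therefore has the required ends.

Finally, consider the dependence on the data. Oriented geodesics near a given string form a manifold of dimension $2d$. By (\ref{flow}), the map sending a geodesic to its $2d$ end coordinates $(n_\alpha,\vartheta_\alpha)$ is analytic, also in $\Omega$. By (\ref{asym}), a vector in the kernel of its differential gives a bounded normal Jacobi field $J$. But $(|J|^2)''=2|J'|^2-2\sec_h|J|^2\ge0$, and a bounded convex function on $\mathbb R$ is constant, so $J=0$. The inverse function theorem then applies.

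We have shown that \emph{for all $n_q\ne n_\qb$, $\Theta\ge0$ and $|\omega_i|<1$ there is exactly one rigid string, and it depends analytically on these data}.

\subsection{Energy and angular momentum}\label{sec:energy}

Take any string at $t=0$, rigid or not, with tangent $X'$ and momentum density $\cP$ orthogonal to $X'$. Norms are taken with $G$, and $k_\perp$ is the part of $k$ normal to the string. The Cauchy--Schwarz inequality gives
\begin{align}
E-\sum_i\omega_iS_i&=\int d\sigma\left[\sqrt{1+r^2}\sqrt{\cP^2+T^2X'^2}-\cP\cdot k\right]\nonumber\\
&\ge T\int d\sigma\,|X'|\sqrt{1+r^2-k_\perp^2}=T\int ds .\label{bound}
\end{align}
Equality holds precisely for $\cP=T|X'|k_\perp/\sqrt{1+r^2-k_\perp^2}$, which is the momentum of the rigid motion.

Now cut the rigid solution at $r=R$ and call its length $L_R$. By (\ref{asym}), the quantity $L_R-R\sum_\alpha\sqrt w$, with $w$ evaluated at the cut points, is analytic in $1/R$ and in the data. We can therefore differentiate it before taking $R\to\infty$. The explicit derivative of $TL_R$ with respect to $\omega_i$ is $-\int d\sigma\,\cP\cdot\partial k/\partial\omega_i$, which is minus the angular momentum $S_{i,R}$ of the cut string. It follows that the limits
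\be
F=T\lim_{R\to\infty}\Big[L_R-R\sum_\alpha\sqrt{w_\alpha}\Big],\qquad
S_i=\lim_{R\to\infty}\Big[S_{i,R}-TR\sum_\alpha\frac{\omega_i|n_{\alpha,i}|^2}{\sqrt{w_\alpha}}\Big]\label{ren}
\ee
exist and are analytic. Here $n_{\alpha,i}$ is the projection of $n_\alpha$ on the $i$-th plane of rotation. From now on $E=F+\sum_i\omega_iS_i$. These subtractions are the ones used in \cite{IK}. The first variation of the length also gives
\be
dF=-\sum_iS_i\,d\omega_i+T\sum_\alpha(\hat p_\alpha+\nabla_nm)\cdot dn_\alpha+Tj\,d\Theta .\label{first}
\ee

To compare with other configurations, let $\Theta\le\pi$ be the distance between the two points of $S^5$. Consider any string in $AdS\times S^5$ with the standard fall-off, namely $n=n_\alpha+O(r^{-2})$ and an $S^5$ position within $O(1/r)$ of the prescribed one. Equation (\ref{bound}) holds with the full $S^5$ metric. Replacing the $S^5$ position by its distance $\vartheta$ from the first end can only decrease the length.

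Cut this string at $r=R$ and join it by linear interpolation to the rigid solution at $r=2R$. On the added pieces $(ds/dr)^2=w_\alpha+O(R^{-2})$. The joined curve is no shorter than $L_{2R}$, because geodesics of $h$ are minimizing. The subtracted value of (\ref{bound}) is therefore at least $F$. If it equals $F$, no piece of the curve can be shortened, so the curve is a geodesic and hence the one already found.

Thus \emph{the rigid string is the absolute minimum of $E-\sum_i\omega_iS_i$ with the given ends}. It is the only minimum, apart from the choice of arc when $\Theta=\pi$.

If instead some $|\omega_i|>1$, a piece of string far from the center can have $k_\perp^2>1+r^2$. Taking $\cP$ large along $k_\perp$ then makes the first line of (\ref{bound}) arbitrarily negative, and there is no ground state.

\section{Explicit solution with two angular momenta}\label{sec:NR}

We now set $d=4$, $n=(\sin\theta\,e^{i\phi_1},\cos\theta\,e^{i\phi_2})$ and $\omega_3=1$. We take $\omega_2^2<\omega_1^2$ and $\theta_q\ne\theta_\qb$. By analyticity, the charges in the remaining cases are limits of those found below.

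\subsection{Separated variables}

Lift the geodesic to $AdS_5$ orthogonally to the Killing vector and set $ds=N^2d\sigma$. This puts the string in conformal gauge, with
\be
X_a=x_a(\sigma)e^{i\omega_a\tau},\qquad x_a=r_ae^{i\mu_a},\qquad\vartheta'=j,\qquad\sum_a\eta_ar_a^2=-1,
\ee
where $\eta=(1,1,-1)$. The equations of motion are those of the Neumann--Rosochatius system \cite{NR,IK}, $x_a''=(\Lambda-\omega_a^2)x_a$, with $\Lambda$ a Lagrange multiplier. They conserve $C_a=\eta_ar_a^2\mu_a'$, and the conformal constraints are
\be
C_3=-\omega_1C_1-\omega_2C_2,\qquad\sum_a\eta_a|x_a'|^2+j^2=N^2=-\sum_a\eta_a\omega_a^2r_a^2 .\label{vir}
\ee
Let $b_a=\omega_a^2-\omega_2^2$, so that $0=b_2<b_1<b_3$. Let also $D(\zeta)=\prod_a(\zeta-b_a)$ and $\beta=1+b_1$. Following the standard treatment of the Neumann system \cite{Mum}, define
\be
U=\sum_a\frac{\eta_ar_a^2}{\zeta-b_a}=-\frac{(\zeta-\zeta_+)(\zeta-\zeta_-)}{D(\zeta)},\qquad
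W=-1+\sum_a\frac{\eta_a|x_a'|^2}{\zeta-b_a}.
\ee
The $\zeta_\pm$ are those of \cite{IK}, shifted by $\omega_2^2$. The residues of $U$ and its expansion at infinity give
\be
\eta_ar_a^2=-\frac{(b_a-\zeta_+)(b_a-\zeta_-)}{D_a},\qquad N^2=\beta-\zeta_+-\zeta_-,\label{ra}
\ee
where $D_a=\prod_{c\ne a}(b_a-b_c)$. In particular $\zeta_-\le0\le\zeta_+\le b_1$.

The equations of motion imply $U''=2W+2(\Lambda-\omega_2^2-\zeta)U$ and $W'=(\Lambda-\omega_2^2-\zeta)U'$. Hence the polynomial $P=D^2(\frac14U'^2-UW)$ does not depend on $\sigma$. Its values at $\zeta=b_a$ and its behavior at infinity, computed with (\ref{vir}), determine it up to one constant $V$:
\be
P(\zeta)=D(\zeta)\Big[V+(\beta-j^2)\zeta-\zeta^2-\sum_a\frac{C_a^2D_a}{\zeta-b_a}\Big]\equiv-\zeta^5+c_4\zeta^4+c_3\zeta^3+\dots\label{P}
\ee
Let $y_\pm$ be the values of $\frac12DU'$ at $\zeta_\pm$. Then
\be
y_\pm^2=P(\zeta_\pm),\qquad\frac{d\zeta_+}{2y_+}=-\frac{d\zeta_-}{2y_-}=\frac{d\sigma}{\zeta_+-\zeta_-},\label{dub}
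\ee
so the string is a pair of paths on the genus two curve $y^2=P(\zeta)$. At each end $\zeta_-\to-\infty$, and $\tan\theta=r_1/r_2$ shows that $\zeta_+$ tends to
\be
\bar\zeta_\alpha=\frac{b_1b_3\cos^2\theta_\alpha}{w_\alpha},\qquad w_\alpha=b_3-b_1\sin^2\theta_\alpha .\label{zbar}
\ee
Neither variable is constant on an interval. Otherwise, by analyticity, that constant would be a zero of $DU$ for all $\sigma$, and we would have $\theta_q=\theta_\qb$.

For a rational function $f$ define the Abelian integral
\be
\br f=\fp\sum_\pm\int\frac{f(\zeta_\pm)\,d\zeta_\pm}{2y_\pm}=\fp\int\frac{f(\zeta_+)-f(\zeta_-)}{\zeta_+-\zeta_-}\,d\sigma .\label{bracket}
\ee
The finite part (f.p.) means that we cut both ends at $\zeta_-=-M^2$, drop positive powers of $M$, and let $M\to\infty$.

\subsection{Angular separation}

Suppose $C_1C_2\ne0$. This holds on an open dense set of boundary data, because the end point map is a local diffeomorphism. Then $P(0)$ and $P(b_1)$ are negative, so $\zeta_-<0<\zeta_+<b_1$ and the two variables never meet. The variable $\zeta_-$ comes from $-\infty$, turns at the smallest root $\zeta_0$ of $P$, which must be simple, and goes back. Thus the double root imposed in \cite{IK} is not needed to join the two ends. Explicitly,
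\be
\br f=\int_{\bar\zeta_q\to\bar\zeta_\qb}\frac{f\,|d\zeta|}{2\sqrt P}-\fp\int_{-\infty}^{\zeta_0}\frac{f\,d\zeta}{\sqrt P},
\ee
where the first path may be reflected at simple roots of $P$ in $(0,b_1)$.

At $t=0$ we have $\phi_i=\mu_i-\omega_i\mu_3$. From (\ref{ra}) and (\ref{bracket}) we get $\Delta\mu_a=C_aD_a\br{(\zeta-b_a)^{-1}}$. The boundary conditions are therefore
\be
\br1=0,\qquad j\br\zeta=\Theta,\qquad
\br{\frac{C_iD_i}{\zeta-b_i}-\frac{\omega_iC_3D_3}{\zeta-b_3}}=\Delta\phi_i\ \ (\text{mod }2\pi),\quad i=1,2.\label{bc}
\ee
These are four equations for $V$, $j$, $C_1$ and $C_2$.

Conversely, take real constants with $C_1C_2\neq0$ and paths of the above type that solve (\ref{bc}). The first equation says that the two paths can be traversed simultaneously according to (\ref{dub}). At one value of $\sigma$, eqs.~(\ref{ra}) and (\ref{dub}) define initial data $r_a,r_a'$. The polynomial built from these data has the form (\ref{P}) and agrees with $P$ at $\zeta_+$ and $\zeta_-$, so it has the same $V$ and $j^2$. The data thus generate a string with the prescribed ends. By section~\ref{sec:gen}, for generic boundary data the system (\ref{bc}) has exactly one such solution, including the choice of path.

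\subsection{The charges in closed form}

Integrating the Noether currents along $t=0$, where $d\tau=-d\mu_3$, gives
\be
F=T\,\fp\int N^2d\sigma,\qquad S_i=T\omega_i\,\fp\int r_i^2d\sigma-TC_i\Delta\mu_3 .
\ee
The finite part agrees with the subtraction (\ref{ren}), because (\ref{asym}) and (\ref{ra}) imply $M=\sqrt{w_\alpha}\,r+O(1/r)$ at each end.

The only obstacle to writing these as Abelian integrals is the product $\zeta_+\zeta_-=-b_1b_3r_2^2$. It is removed by a version of the classical identity for differentials of the second kind \cite{Baker}. Let
\be
Z=\frac{y_+-y_-}{\zeta_+-\zeta_-}=-\frac12(N^2)' .
\ee
Using (\ref{dub}), and writing $\dot P=dP/d\zeta$, we find
\begin{align}
Z'&=\frac{\dot P(\zeta_+)+\dot P(\zeta_-)}{(\zeta_+-\zeta_-)^2}-2\,\frac{P(\zeta_+)-P(\zeta_-)}{(\zeta_+-\zeta_-)^3}\nonumber\\
&=-\zeta_+\zeta_--3(\zeta_+^2+\zeta_+\zeta_-+\zeta_-^2)+2c_4(\zeta_++\zeta_-)+c_3 .
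\end{align}
Apart from $\zeta_+\zeta_-$, every term in the last line has the form (\ref{bracket}). Near an end, (\ref{dub}) gives $\zeta_+=\bar\zeta_\alpha+O(M^{-3})$, while $y_-$ has an expansion in odd powers of $M$. So $Z$ has no constant term, and its finite part vanishes.

The integral of $r_1^2$ then follows from $N^2=1+(1-\omega_1^2)r_1^2+(1-\omega_2^2)r_2^2$. With the abbreviations
\be
I=\frac{\br{3\zeta^3-2c_4\zeta^2-c_3\zeta}}{b_1b_3},\qquad
\Delta\mu_3=C_3(1-\omega_1^2)\br{\frac\zeta{\zeta-b_3}},
\ee
the result is
\be
\begin{aligned}
E-\omega_1S_1-\omega_2S_2&=T\br{\zeta(\beta-\zeta)},\\
S_1&=\frac{T\omega_1}{1-\omega_1^2}\Big[\br{\zeta(b_1-\zeta)}-b_3I\Big]-TC_1\Delta\mu_3,\\
S_2&=T\omega_2I-TC_2\Delta\mu_3 .
\end{aligned}\label{charges}
\ee
Every integrand contains a factor $\zeta$, and $Z$ is smooth along the string. The formulas therefore remain valid when $C_1C_2=0$, even if the two variables meet at $\zeta=0$.

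\subsection{The case of a double root}

The two-spin strings of \cite{IK} have $j=C_2=0$ and $V=C_1^2(1-\omega_1^2)^2$. Then
\be
P=\zeta^2P_3,\qquad P_3=(\beta-\zeta)\left[(\zeta-b_1)(\zeta-b_3)-C_1^2(1-\omega_1^2)^2\right].
\ee
Their paths cover the two intervals $(-\infty,\bar\zeta_\alpha)$, so that
\be
\br{\zeta f}=\sum_\alpha\fp\int_{-\infty}^{\bar\zeta_\alpha}\frac{f\,d\zeta}{2\sqrt{P_3}} .
\ee
All three charges (\ref{charges}) are thus elliptic integrals. Moreover $3\zeta^2-2c_4\zeta-c_3=-dP_3/d\zeta$, and $\sqrt{P_3(-M^2)}$ has no finite part. The second angular momentum is therefore algebraic:
\be
S_2=-\frac{T\omega_2}{(\omega_1^2-\omega_2^2)(1-\omega_2^2)}\left[\sqrt{P_3(\bar\zeta_q)}+\sqrt{P_3(\bar\zeta_\qb)}\right].\label{S2}
\ee

\section{Motion at the speed of light}\label{sec:light}

At $|\omega_i|=1$ the lower bound in (\ref{comp}) is lost, so this case needs its own analysis. We take $d=4$ and $\Theta=0$.

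\subsection{Two large angular momenta}

Let $\omega_i>0$ and $1-\omega_i^2=\epsilon^2\kappa_i$. We send $\epsilon\to0$ with $\kappa_i>0$ and $n_q\ne n_\qb$ fixed. The Lorentz factors $\gamma_\alpha=w_\alpha^{-1/2}$ then diverge. Separate the two radial contributions by writing
\be
F=T\Big[\sum_\alpha m(w_\alpha)+\hat F\Big],\qquad\hat F=\lim_{R\to\infty}\Big[L_R-\sum_\alpha\Phi\Big],\label{split}
\ee
with $\Phi$ evaluated at the cut points. In the appendix we prove that $\hat F$ is continuous at $\epsilon=0$ and that $\partial\hat F/\partial\omega_i=O(\ln\epsilon)$.

At $\epsilon=0$ we have $N=1$, and $\bar h$ is the metric of the complex hyperbolic plane \cite{KKI}. The distance $L$ between $Rn$ and $Rn'$ is given by $\cosh L=|1+R^2-R^2n^\dagger n'|$, and $\Phi=\mathrm{arcsinh}\,R$. Hence
\be
\hat F\to\ln\frac{|1-n_q^\dagger n_\qb|}2 .
\ee
Since $m(w_\alpha)=\ln4\gamma_\alpha-1+o(1)$, eqs.~(\ref{m}), (\ref{first}) and (\ref{split}) give
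\begin{gather}
S_1=-T\sum_\alpha\gamma_\alpha^2\sin^2\theta_\alpha+O(\ln\epsilon),\qquad
S_2=-T\sum_\alpha\gamma_\alpha^2\cos^2\theta_\alpha+O(\ln\epsilon),\label{spins}\\
E-S_1-S_2=T\left[\ln\left(8\gamma_q\gamma_\qb\,|1-n_q^\dagger n_\qb|\right)-1\right]+o(1).\label{twist}
\end{gather}
In the last line we used $\sum_i(1-\omega_i)S_i\to-T$. The angular momenta are negative because of the subtraction (\ref{ren}).

The limiting world-sheet is conformally equivalent to the one-spin string \cite{TT,IK}, but the two angular momenta can be varied independently. For example, place the particles on the linked circles $\theta_q=\pi/2$ and $\theta_\qb=0$. Then, for any fixed positive ratio $S_1/S_2$,
\be
E-S_1-S_2=\frac{\sqrt\lambda}{4\pi}\ln\frac{S_1S_2}{T^2}+\frac{\sqrt\lambda}{2\pi}(3\ln2-1)+o(1).
\ee

There are three checks. First, for $n_q^\dagger n_\qb=e^{2i\chi}$ the dependence of (\ref{twist}) on the separation is $T\ln\sin\chi$, and we recover the one-spin result of \cite{IK}. Second, for $n_q^\dagger n_\qb=\cos2\chi$ the dependence is $2T\ln\sin\chi$. These two cases match, including the constants, the energies per arc of the closed spiky string and of the closed string with $S_1=S_2$, given in \cite{TT}, with $S\to|S|$. The relative factor of two noticed there thus follows from a single formula.

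Third, we can compare with (\ref{S2}) at fixed $C_1$. For $\zeta=O(\epsilon^2)$ the factor $\beta-\zeta$ in $P_3$ tends to one. The principal value $\int_{-\infty}^{\bar\zeta}d\zeta/(\zeta\sqrt{P_3})$ then becomes $-\frac2c\,\mathrm{artanh}\big[(\sqrt{P_3(\bar\zeta)}-\bar\zeta)/c\big]$, where $c^2=P_3(0)$. The condition $\br1=0$ reduces to $\sum_\alpha\sqrt{P_3(\bar\zeta_\alpha)}=\sum_\alpha\bar\zeta_\alpha$. With (\ref{zbar}), this turns (\ref{S2}) into (\ref{spins}).

\subsection{Solution with $\omega_1=1$}

The solutions with $\omega_1=1$ and $|\omega_2|<1$ considered in \cite{IK} have $r_2\to\infty$ at both ends, and both particles move slower than light. One end can, however, reach the boundary with $r_2\to0$. Let $\ell=\sqrt{2-\omega_2^2}$ and, for $\sigma>0$, take
\be
(x_1,x_2,x_3)=\frac1{\sqrt{1-\omega_2^2}}\left(\ell\coth\ell\sigma\,\sinh\sigma-\cosh\sigma,\ \frac\ell{\sinh\ell\sigma},\ \ell\coth\ell\sigma\,\cosh\sigma-\sinh\sigma\right).
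\ee
Substitution shows that $\sum_a\eta_ax_a^2=-1$ and $x_a''=(2N^2-\omega_a^2)x_a$, with $N^2=1+\ell^2/\sinh^2\ell\sigma$. Together these imply (\ref{vir}) with $j=C_a=0$.

The end $\sigma\to0$ moves along $\theta=0$ with speed $|\omega_2|$. The end $\sigma\to\infty$ moves along $\theta=\pi/2$ at the speed of light. Here $S_1$ diverges, while $S_2=-T\omega_2\ell/(1-\omega_2^2)$. The induced metric $N^2(d\sigma^2-d\tau^2)$ is not flat, so this solution is not a conformal image of the light-like one-spin string. Closed strings with the same degeneracy of frequencies were studied in \cite{TT}.

\section{Conclusions}

At strong coupling and for $|\omega_i|<1$, every double helix bounds a unique rigid string for each arc on $S^5$. The shortest arc gives the ground state in the rotating frame. Its energy is analytic in the positions, the frequencies and the length of the arc, so there is no transition between competing branches. These facts follow from the inequality (\ref{key}), which expresses that the rotating frame is time-like throughout $AdS$.

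In $AdS_5$ the string is determined by the four equations (\ref{bc}), and its charges are given by (\ref{charges}). When both angular momenta are large, $E-S_1-S_2$ grows logarithmically and depends on the relative position through a distance in complex hyperbolic space.

Our results are classical, and we have not classified the rigid strings with $|\omega_i|\ge1$ or with rotation on $S^5$. The arguments of \cite{AM} suggest that the coefficient of the logarithm in (\ref{twist}) is fixed by the light-like cusp anomaly at any coupling. A one-loop computation around the solutions found here would test this.

\section{Appendix}

\subsection{Continuity at the speed of light}

We use the setting of eq.~(\ref{split}), with $j=0$, and put $\nu=\epsilon+z$. Then $\sqrt{w+z^2}$ is bounded above and below by multiples of $\nu$, and all $n$-derivatives of $w$ are $O(\epsilon^2)$. Differentiating the first integral in (\ref{Phi}) gives, for $l\ge1$,
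\be
|z\,\partial_w^l\Phi|\le\text{const}\cdot z\int_0^r\left(\frac{\rho^2}{1+w\rho^2}\right)^{l-1/2}d\rho=O(\nu^{1-2l}),\label{est}
\ee
because the integrand is increasing. Hence $z\nabla_n\Phi$ and its $n$-derivatives are $O(\epsilon^2/\nu)$.

Let $\hat p$ range over a bounded set, and let $z\le z_0$ with $z_0$ small and independent of $\epsilon$. Then $zp=O(\nu)$ and $Q=O(\nu^2)$, so (\ref{K}) gives $\cK=O(\nu)$. The same bound holds for the derivatives of $\cK$ with respect to $(n,\hat p)$. Away from $z=0$ these functions converge uniformly as $\epsilon\to0$, and the bound makes the convergence uniform on $0<z\le z_0$. The flow (\ref{flow}) between $z_0$ and $0$ therefore converges in $C^1$. In the region $r\le1/z_0$ the metric converges smoothly.

At $\epsilon=0$ the momentum $\hat p=p$ is bounded along geodesics, because $U(2)$ is a symmetry that acts transitively on $S^3$. So the end point map converges in $C^1$, near the geodesic from $n_q$ to $n_\qb$, to that of the complex hyperbolic plane. The latter is a diffeomorphism onto pairs of distinct points of $S^3$. For small $\epsilon$ there is then a nearby geodesic with the prescribed ends, and by uniqueness it is our string. By (\ref{form}),
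\be
\hat F=L_{1/z_0}-\sum_\alpha\Phi\big|_{z_0}+\sum_\alpha\int_{z_0}^0\left(\hat p\cdot dn+\cK\,dz\right),\label{Fhat}
\ee
and every term converges to its value at $\epsilon=0$.

\subsection{Derivatives with respect to the frequencies}

The expression (\ref{Fhat}) is stationary at fixed $n_\alpha$, since the boundary terms at $z_0$ cancel by $p=\hat p+\nabla_n\Phi$. Only its explicit dependence on $\omega_i$ therefore contributes to $\partial\hat F/\partial\omega_i$. The first two terms contribute $O(1)$.

For the last term we use $\partial w/\partial\omega_i=O(1)$ and (\ref{est}). They show that the $\omega_i$-derivatives of $\sqrt{w+z^2}$ and of $z\nabla_n\Phi$ are $O(1/\nu)$. Then $\partial Q/\partial\omega_i=O(1)$ and $\partial\cK/\partial\omega_i=O(1/\nu)$. Integrating over $z$,
\be
\frac{\partial\hat F}{\partial\omega_i}=O(1)+O\left(\int_0^{z_0}\frac{dz}{\epsilon+z}\right)=O(\ln\epsilon).
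\ee

\begin{thebibliography}{99}
\bibitem{WL} J.~M.~Maldacena, hep-th/9803002; S.-J.~Rey and J.-T.~Yee, hep-th/9803001.
\bibitem{DFo} N.~Drukker and V.~Forini, ``Generalized quark-antiquark potential at weak and strong coupling,'' arXiv:1105.5144.
\bibitem{GKP} S.~S.~Gubser, I.~R.~Klebanov and A.~M.~Polyakov, hep-th/0204051.
\bibitem{spikes} M.~Kruczenski, hep-th/0410226.
\bibitem{AM} L.~F.~Alday and J.~M.~Maldacena, arXiv:0708.0672.
\bibitem{IK} A.~Irrgang and M.~Kruczenski, ``Double-helix Wilson loops: case of two angular momenta,'' JHEP {\bf 0912}, 014 (2009), arXiv:0908.3020.
\bibitem{NR} G.~Arutyunov, S.~Frolov, J.~Russo and A.~A.~Tseytlin, hep-th/0307191; G.~Arutyunov, J.~Russo and A.~A.~Tseytlin, hep-th/0311004; M.~Kruczenski, J.~Russo and A.~A.~Tseytlin, hep-th/0607044.
\bibitem{DFi} N.~Drukker and B.~Fiol, hep-th/0506058.
\bibitem{IK2} A.~Irrgang and M.~Kruczenski, ``Rotating Wilson loops and open strings in $AdS_3$,'' arXiv:1210.2298.
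\bibitem{Mik} A.~Mikhailov, hep-th/0305196.
\bibitem{CP} M.~Chernicoff and A.~Paredes, ``Accelerated detectors and worldsheet horizons in AdS/CFT,'' arXiv:1011.4206.
\bibitem{Mik2} A.~Mikhailov, ``Special contact Wilson loops,'' hep-th/0211229.
\bibitem{Frolov} V.~P.~Frolov, V.~D.~Skarzhinsky, A.~I.~Zelnikov and O.~Heinrich, Phys.\ Lett.\ B {\bf 224}, 255 (1989); V.~Frolov, S.~Hendy and J.~P.~De~Villiers, hep-th/9612199.
\bibitem{KKI} T.~Koike, H.~Kozaki and H.~Ishihara, ``Strings in five-dimensional anti-de Sitter space with a symmetry,'' arXiv:0804.0084.
\bibitem{MHKI} Y.~Morisawa, S.~Hasegawa, T.~Koike and H.~Ishihara, ``Cohomogeneity-one-string integrability of spacetimes,'' arXiv:1709.07659.
\bibitem{GO} D.~J.~Gross and H.~Ooguri, hep-th/9805129; K.~Zarembo, hep-th/9904149.
\bibitem{ON} B.~O'Neill, {\it Semi-Riemannian Geometry}, Academic Press (1983), ch.~7.
\bibitem{BO} R.~L.~Bishop and B.~O'Neill, Trans.\ Amer.\ Math.\ Soc.\ {\bf 145}, 1 (1969).
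\bibitem{Pap} I.~Papadimitriou, ``Holographic renormalization as a canonical transformation,'' arXiv:1007.4592.
\bibitem{BH} M.~Bridson and A.~Haefliger, {\it Metric Spaces of Non-Positive Curvature}, Springer (1999), Theorem II.2.13.
\bibitem{Mum} D.~Mumford, {\it Tata Lectures on Theta II}, Birkh\"auser (1984).
\bibitem{Baker} H.~F.~Baker, {\it An Introduction to the Theory of Multiply Periodic Functions}, Cambridge University Press (1907).
\bibitem{TT} A.~Tirziu and A.~A.~Tseytlin, ``Semiclassical rigid strings with two spins in $AdS_5$,'' arXiv:0911.2417.
\end{thebibliography}

\end{document}
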